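\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\Z{\mathbb Z}
\newcommand\X{\mathcal X}
\newcommand\claim[1]{\par\medskip\noindent{\bf Claim #1:}}
\newcommand\proofofclaim[1]{\par\smallskip\noindent{\bf Proof of Claim #1:}}

\begin{document}

\title{Partitioning graphs with no $K_{s,t}$ subgraph into\\ few subgraphs with no large components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s\ge2$, and let $H$ be a graph that can be made planar by deleting at most $s-1$ vertices. We prove that if a graph has no $H$ minor and no $K_{s,t}$ subgraph, then its vertex set can be partitioned into $s+1$ sets inducing subgraphs with components of bounded size. The case $s=2$ solves a problem of Dujmovi\'c, Esperet, Morin and Wood (2023). For $s\ge3$ they proved the statement when one vertex can be deleted to make $H$ planar.

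We also prove that $s+1$ sets suffice for graphs of bounded row tree-width with no $K_{s,t}$ subgraph, but do not suffice if only the layered tree-width is bounded. This settles a problem of Liu and Wood (2019). Finally, if an arbitrary odd minor is excluded, then $2s$ sets suffice. This improves the bound $2s+1$ of Liu and Wood and is best possible.
\end{abstract}

\section{Introduction}

A coloring of a graph has \emph{clustering} $N$ if each color class induces a subgraph whose components have at most $N$ vertices. Alon, Ding, Oporowski and Vertigan~\cite{adov} showed that two colors give bounded clustering when both the tree-width and the maximum degree are bounded. Two colors are not enough for triangular grids, by the Hex lemma~\cite{gale}. Extending a theorem of Esperet and Joret~\cite{ej} on surfaces, Liu and Oum proved that one more color is enough for any excluded minor, and even for any excluded odd minor.

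\begin{theorem}[Liu and Oum~\cite{lo}]\label{thm:lo}
For every graph $H$ and integer $\Delta$ there exists $N$ such that every graph with maximum degree at most $\Delta$ and no odd $H$ minor has a $3$-coloring with clustering $N$.
\end{theorem}

Bounding the maximum degree amounts to excluding a star $K_{1,t}$ as a subgraph. Liu and Wood studied what happens if $K_{s,t}$ is excluded instead.

\begin{theorem}[Liu and Wood~\cite{lw2}]\label{thm:lw}
For every graph $H$ and positive integers $s,t$ there exists $N$ such that every graph with no $H$ minor and no $K_{s,t}$ subgraph has an $(s+2)$-coloring with clustering $N$. If $H$ is planar, then $s+1$ colors suffice.
\end{theorem}

Both bounds are attained, so it is natural to ask for which non-planar graphs $H$ one color can be saved. A graph is \emph{$a$-apex} if it can be made planar by deleting at most $a$ vertices, and \emph{apex} if it is $1$-apex. The following theorem is from the paper that proved the clustered version of Hadwiger's conjecture.

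\begin{theorem}[Dujmovi\'c, Esperet, Morin and Wood~{\cite[Theorem 7]{demw}}]\label{thm:demw}
For every apex graph $H$ and integers $t\ge s\ge3$ there exists $N$ such that every graph with no $H$ minor and no $K_{s,t}$ subgraph has an $(s+1)$-coloring with clustering $N$.
\end{theorem}

This is false for $s=1$, and the case $s=2$ is left open in~\cite[Section 1.6]{demw}. Dvo\v r\'ak~\cite{d} solved that case for graphs on a fixed surface, where he also obtained a version for list coloring. In this paper we solve it in full. For larger $s$ we also allow many more graphs $H$.

\begin{theorem}\label{thm:apex}
For all integers $s\ge2$ and $t\ge1$ and every $(s-1)$-apex graph $H$, there exists $N$ such that every graph with no $H$ minor and no $K_{s,t}$ subgraph has an $(s+1)$-coloring with clustering $N$.
\end{theorem}

Theorem~\ref{thm:apex} applies to $H=K_{s+3}$, and its conclusion fails for $H=K_{s+4}$. For $s=2$ it gives a characterization: three colors suffice for every $t$ if and only if $H$ is apex (see Section~\ref{sec:remarks}). Taking $H=K_{s,t}$ recovers another main result of~\cite{demw}, that $s+1$ colors suffice for graphs with no $K_{s,t}$ minor. Our proof uses none of Theorems~\ref{thm:lo}, \ref{thm:lw} and~\ref{thm:demw}.

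\paragraph{Layered tree-width and row tree-width}
A \emph{layering} of a graph is a partition of its vertex set into a sequence of layers such that every edge lies in one layer or joins consecutive layers. The \emph{layered tree-width} is the least $w$ for which there are a layering and a tree-decomposition such that every bag has at most $w$ vertices in each layer. The main step towards Theorem~\ref{thm:lw} was the following.

\begin{theorem}[Liu and Wood~\cite{lw1}]\label{thm:lwlayered}
For all positive integers $s,t,w$ there exists $N$ such that every graph with layered tree-width at most $w$ and no $K_{s,t}$ subgraph has an $(s+2)$-coloring with clustering $N$.
\end{theorem}

It has been open whether $s+1$ colors suffice when $s\ge2$; see~\cite{lw1,lw2} and~\cite[Section 1.6]{demw}. The answer is negative for every $s$.

\begin{theorem}\label{thm:layered}
For every $s\ge1$ there exists $t$ such that for every $N$, some graph with layered tree-width at most $s+3$ and no $K_{s,t}$ subgraph has no $(s+1)$-coloring with clustering $N$.
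\end{theorem}

The answer becomes positive under a slightly stronger hypothesis. The \emph{row tree-width} of $G$ is the least $w$ such that $G$ is a subgraph of the strong product of a path and a graph of tree-width $w$. Such a graph has layered tree-width at most $w+1$.

\begin{theorem}\label{thm:row}
For all integers $s\ge2$ and $t,w\ge1$ there exists $N$ such that every graph with row tree-width at most $w$ and no $K_{s,t}$ subgraph has an $(s+1)$-coloring with clustering $N$.
\end{theorem}

\paragraph{Odd minors}
A graph $G$ has an \emph{odd $H$ minor} if it contains disjoint properly $2$-colored trees, one for each vertex of $H$, such that the trees of any two adjacent vertices are joined by an edge whose ends have equal colors. Liu and Wood~\cite{lw2} generalized Theorem~\ref{thm:lo} by showing that $2s+1$ colors suffice for graphs with no odd $H$ minor and no $K_{s,t}$ subgraph, and that $s-1$ of the color classes can be made stable. We determine the optimal number of colors.

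\begin{theorem}\label{thm:odd}
For all integers $s\ge2$ and $t\ge1$ and every graph $H$, there exists $N$ such that every graph with no odd $H$ minor and no $K_{s,t}$ subgraph has a $2s$-coloring with clustering $N$. For each $s\ge2$ this is false with $2s-1$ colors.
\end{theorem}

\bigskip

Graphs are simple, and $[k]=\{1,\dots,k\}$. For a set $X$ of vertices, $N(X)$ is the set of vertices outside $X$ with a neighbor in $X$. Within a lemma or theorem and its proof, a quantity is \emph{bounded} if it is at most a function of the numerical parameters of that statement.

The frame of the proof is the induction of Liu and Oum~\cite{lo}. A bounded boundary set is enclosed in a few layers of vertices with controlled colors. The pieces of the structure theorem that meet these layers are then treated directly, and every remaining piece again has a bounded boundary. This appears here as Lemma~\ref{lem:tree}; a similar induction is used in~\cite{bonamy}.

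Since degrees are unbounded, we forbid colors instead of prescribing them. We order the vertices so that, apart from a subgraph of bounded degree, each has at most $s-1$ earlier neighbors. Such orderings come from defective coloring~\cite{ekkos,oow} and are close to the quasi-tree-partitions of~\cite{lwq}. With $s+1$ colors, each vertex can avoid the colors of these neighbors and one further color of our choice. So we can build a barrier against each color. In a grid, however, barriers against different colors must cross, and at a crossing two colors have to be avoided. The new step, Lemma~\ref{lem:slab}, moves the barriers so that they cross only at vertices whose relevant earlier neighbors all avoid a common third color.

Section~\ref{sec:structure} collects the decompositions that we need. The upper bounds are proved in Section~\ref{sec:mono}, and the lower bounds in Section~\ref{sec:remarks}.

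\section{Structure theorems}\label{sec:structure}

Let $(T,\X)$ be a tree-decomposition of a graph $G$, with bags $X_p$ for $p\in V(T)$. The \emph{adhesion set} of an edge $pq$ of $T$ is $X_p\cap X_q$, and the \emph{adhesion} is the largest size of such a set. The \emph{torso} at $p$ is obtained from $G[X_p]$ by turning the adhesion set of each edge at $p$ into a clique. If $T$ is rooted, then $S_p$ denotes the adhesion set of the edge from $p$ to its parent, and $S_p=\emptyset$ for the root.

An \emph{$h$-decomposition} of $G$ is a rooted tree-decomposition of adhesion at most $h$, together with sets $Z_p\subseteq X_p$ of size at most $h$, in which each node $p$ is designated as one of two kinds.
\begin{itemize}
\item At a \emph{product node}, the torso at $p$ minus $Z_p$ has row tree-width at most $h$.
\item At a \emph{bipartite node}, $S_p\subseteq Z_p$, the graph $G[X_p-Z_p]$ is bipartite, and the bag of each child of $p$ contains at most one vertex of $X_p-Z_p$.
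\end{itemize}

Dvo\v r\'ak and Thomas~\cite{dt} refined the structure theorem of Robertson and Seymour as follows. If the excluded minor is $a$-apex, then in each almost embeddable torso, all but at most $a-1$ of the apex vertices have neighbors only in the vortices and the apex set. Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{djmmuw} proved that almost embeddable graphs in which all apex vertices are of this restricted kind have bounded row tree-width. Together these results give the next theorem; they are combined in the same way in~\cite{demw}.

\begin{theorem}[\cite{dt,djmmuw}]\label{thm:structure}
For every $a\ge1$ and every $a$-apex graph $H$ there exists $h$ such that every graph with no $H$ minor has an $h$-decomposition in which every node $p$ is a product node with $\abs{Z_p}\le a-1$.
\end{theorem}

Demaine, Hajiaghayi and Kawarabayashi~\cite{dhk} proved a structure theorem for odd minors; see also~\cite{tazari}. Each piece is either almost embeddable, or is bipartite after the deletion of a bounded set, and in the second case each child meets the bipartite part in at most one vertex. We apply~\cite{djmmuw} to the pieces of the first kind, and add $S_p$ to the deleted set for those of the second.

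\begin{theorem}[\cite{dhk,djmmuw}]\label{thm:oddstructure}
For every graph $H$ there exists $h$ such that every graph with no odd $H$ minor has an $h$-decomposition.
\end{theorem}

We also need a variant of the tree-partition theorem of Ding and Oporowski~\cite{do}. It is important that the bound in (iii) does not depend on $D$.

\begin{lemma}\label{lem:partition}
Let $J$ be a graph of tree-width at most $h$, and for each vertex $x$ let $F(x)$ be a set of at most $D$ neighbors of $x$. Then $V(J)$ can be partitioned into a sequence of \emph{parts}, which are the nodes of a rooted forest in which parents precede their children, such that the following hold.
\begin{enumerate}[(i)]
\item Every part has bounded size and a bounded number of children.
\item If $x$ lies in the part $Q$, then every vertex of $F(x)$ lies in $Q$, in a child of $Q$, or in a part preceding $Q$.
\item For every part $Q_1$ there is a set $N_{Q_1}$ of at most $2h+2$ vertices, all in parts preceding $Q_1$, with the following property. If $Q_1,Q_2,\dots,Q_i$ is a descending path in the forest, then every neighbor of $Q_i$ in a part preceding $Q_i$ belongs to $N_{Q_1}\cup Q_1\cup\dots\cup Q_{i-1}$.
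\end{enumerate}
\end{lemma}

\begin{proof}
We use a standard fact: every $Y\subseteq V(J)$ is contained in a set $Y'$ of size at most $2(h+1)\abs Y$ such that each component of $J-Y'$ has at most $2h+2$ neighbors. To see it, take a tree-decomposition of width at most $h$ and mark, for each vertex of $Y$, a node whose bag contains it. Mark also the nodes of degree at least three in the smallest subtree containing the marked nodes. Then let $Y'$ be the union of the marked bags.

We create the parts one by one, so that every component $C$ of the graph induced by the unused vertices satisfies $\abs{N(C)}\le 2h+2$. Take such a component $C$. Let $Y$ consist of $N(C)$, the sets $F(x)$ for $x\in N(C)$, and one vertex of $C$. The next part is $Q=Y'\cap C$, and we put $N_Q=N(C)$. The components of $C-Q$ are components of $J-Y'$, so the invariant is preserved.

Let $C'$ be a component of $C-Q$. The first part that is created in $C'$ becomes a child of $Q$ if $C'$ meets $\bigcup_{x\in Q}F(x)$, and a root otherwise. This gives (i). If $x\in Q$ and $y\in F(x)\cap C'$, then $x\in N(C')$, so $y$ lies in that child. This gives (ii).

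For (iii), let $C_m$ be the component in which $Q_m$ was created, so that $C_{m+1}$ is a component of $C_m-Q_m$. Every neighbor of $Q_i$ in an earlier part lies in $N(C_i)$, and $N(C_{m+1})\subseteq N(C_m)\cup Q_m$ for each $m$.
\end{proof}

Two parts are \emph{close} if they are equal or one is the parent of the other. By (ii), if $x\in F(y)$ and $y\in F(x)$, then $x$ and $y$ lie in close parts. The \emph{depth} of a part, and of its vertices, is its distance from the root of its tree.

\section{Monochromatic components}\label{sec:mono}

In the first three lemmas, $k\ge3$ is the number of colors and $J$ is a graph of tree-width at most $h$. The vertices of $J$ are linearly ordered so that each has at most $h$ smaller neighbors.

The graph $J\boxtimes\Z$ has vertex set $V(J)\times\Z$. Distinct vertices $(x,j)$ and $(y,j')$ are adjacent if $\abs{j-j'}\le1$ and $x,y$ are equal or adjacent. We call $x$ the \emph{column} and $j$ the \emph{row} of $(x,j)$.

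Let $L$ be a spanning subgraph of $J\boxtimes\Z$. Suppose that each vertex $v$ in some set of rows is given a set $A(v)\subseteq[k]$ of \emph{forbidden} colors. An \emph{$\ell$-component} of $L$ in these rows is a component of the subgraph of $L$ induced by the vertices $v$ of these rows with $\ell\notin A(v)$.

The first lemma shows that one row can be added at the price of one forbidden color per vertex.

\begin{lemma}\label{lem:glue}
Let $L$ have maximum degree at most $\Delta$, let $I$ be an interval of at most $\lambda$ rows, and let $j\in I$. Suppose that forbidden sets are given on the rows in $I-\{j\}$, and that for every $\ell$, all $\ell$-components in these rows have at most $m$ vertices. Then we can forbid one color at each vertex of row $j$ so that for every $\ell$, all $\ell$-components in the rows $I$ have size bounded in terms of $h,k,\Delta,\lambda,m$.
\end{lemma}

\begin{proof}
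Let $F(x)$ be the set of other columns joined to column $x$ by an edge of $L$ within the rows $I$, and apply Lemma~\ref{lem:partition}. The columns of the ends of each such edge lie in close parts. At $(x,j)$ forbid the color congruent to $\lfloor d/(m+1)\rfloor$ modulo $k$, where $d$ is the depth of $x$.

Consider $m+1$ consecutive depths at which $\ell$ is forbidden in row $j$. If an $\ell$-component met all these depths, then it would contain a path on at least $m+1$ vertices that stays within them. This path avoids row $j$, which is impossible. So the parts met by an $\ell$-component form a subtree of bounded height, and the result follows from Lemma~\ref{lem:partition}(i).
\end{proof}

We call an assignment $A$ \emph{safe for $L$} if $\abs{A(v)}\le2$ for all $v$, and for every $v=(x,j)$ with $\abs{A(v)}=2$ there is a color $c\in\{1,2,3\}-A(v)$ such that
\[
c\in A(u)\quad\text{for every neighbor $u=(y,j')$ of $v$ in $J\boxtimes\Z$ with $y\le x$ and $uv\notin E(L)$.}
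\]
Let $\Lambda=9(8h+11)$.

\begin{lemma}\label{lem:slab}
Let $L$ have maximum degree at most $\Delta$, and let $a\in[k]$. We can add to $L$ edges of $J\boxtimes\Z$ within the rows $[\Lambda]$, obtaining a graph $L^+$ of bounded maximum degree, and choose an assignment on these rows that is safe for $L^+$, such that the following hold in these rows.
\begin{enumerate}[(i)]
\item For every $\ell\in[k]$, all $\ell$-components of $L^+$ have bounded size.
\item No $a$-component of $L^+$ meets both row $1$ and row $\Lambda$.
\item Every vertex in row $1$ or row $\Lambda$ has only one forbidden color.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F(x)$ consist of the smaller neighbors of $x$ in $J$ and the other columns joined to column $x$ by an edge of $L$ within the rows $[\Lambda]$. Apply Lemma~\ref{lem:partition}. To obtain $L^+$, add all edges of $J\boxtimes\Z$ within these rows whose ends have their columns in close parts. Then $L^+$ has bounded maximum degree, and all its edges within these rows are of this form.

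Split $[\Lambda]$ into consecutive triples, and give the triples the \emph{default colors} $1,2,3,1,2,3,\dots$ in order. Each default color is used on $8h+11$ triples. For every part $Q$ and color $\ell$ we shall define a nonempty interval $I_\ell(Q)\subseteq\{0,\dots,\Lambda+1\}$, the barrier against $\ell$. For $x\in Q$ and $j\in[\Lambda]$, let
\[
A(x,j)=\{\ell: j\in I_\ell(Q)\}
\]
if this set is nonempty. Otherwise $A(x,j)$ consists of the default color of row $j$. Each interval will have at most three elements, and for each $Q$ at most two of the intervals will meet $[\Lambda]$. Hence the intervals of one part meet at most four triples.

Divide the depths into consecutive \emph{phases} of length $2\Lambda$, and number the depths in each phase as \emph{steps} $1,\dots,2\Lambda$. Group the phases into consecutive pairs. To these pairs assign the colors of $[k]-\{a\}$ cyclically. If $b$ is assigned to a pair, then in its first phase $a$ \emph{rises} and $b$ \emph{falls}, and in its second phase $a$ falls and $b$ rises.

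We treat the parts in order. Let $Q_1$ be a part at step $1$ of a phase in which $a$ and $b$ move. Choose $c\in\{1,2,3\}-\{a,b\}$. The intervals of the parts meeting $N_{Q_1}$ are already defined, and they meet at most $8h+8$ triples in total. So some triple with default color $c$, other than the first and last triples of $[\Lambda]$, meets none of them. Let $j^*$ be its middle row.

For $0\le i\le2\Lambda$, the \emph{position at time $i$} is
\[
j^*+2(i-\Lambda)\ \text{ for the rising color},\qquad
j^*-2(i-\Lambda)\ \text{ for the falling color}.
\]
We truncate the position of $a$ to the range from $1$ to $\Lambda$, and that of $b$ to the range from $0$ to $\Lambda+1$. All other colors have position $\Lambda+1$ throughout the phase. If $Q$ is $Q_1$ or a descendant of $Q_1$, and is at step $i$ of this phase, then $I_\ell(Q)$ is the interval whose ends are the positions of $\ell$ at times $i-1$ and $i$.

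\claim{1} Statements (i) and (ii) hold.

\proofofclaim{1}
A moving color starts its phase at one end of its range and finishes at the other, whatever $j^*$ is. Hence every color starts each phase where it finished the previous one. It follows that $I_\ell(Q)\cap I_\ell(Q')\ne\emptyset$ whenever $Q$ and $Q'$ are close.

Let $x\in Q$ and $\ell\notin A(x,j)$. Then $(x,j)$ is either \emph{above}, meaning $j>\max I_\ell(Q)$, or \emph{below}, meaning $j<\min I_\ell(Q)$. No edge of $L^+$ joins a vertex above to a vertex below, since a common element of the two intervals would lie strictly between their rows. So each $\ell$-component is entirely above or entirely below.

At the last step of a phase in which $\ell$ rises, no vertex is above. At the last step of a phase in which $\ell$ falls, no vertex is below. Both events recur every $4(k-1)\Lambda$ depths. So the parts met by an $\ell$-component form a subtree of bounded height, which proves (i). Since $I_a(Q)\subseteq[\Lambda]$ for all $Q$, for $\ell=a$ no vertex of row $1$ is above and no vertex of row $\Lambda$ is below. This proves (ii). $\Box$

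\claim{2} Statement (iii) holds, and $A$ is safe for $L^+$.

\proofofclaim{2}
Consider a descending path $Q_1,Q_2,\dots$ within a phase, where $Q_i$ is at step $i$, and let $b,c,j^*$ be as above. At every step other than $\Lambda$ and $\Lambda+1$, one of the two moving intervals lies in the rows at most $j^*-2$ and the other in the rows at least $j^*+2$. At steps $\Lambda$ and $\Lambda+1$ they intersect exactly in $j^*$. So a vertex with more than one forbidden color has the form $v=(x,j^*)$ with $x\in Q_i$ and $i\in\{\Lambda,\Lambda+1\}$, and $A(v)=\{a,b\}$. This proves (iii).

Let $u=(y,j')$ be a neighbor of $v$ in $J\boxtimes\Z$ with $y\le x$ and $uv\notin E(L^+)$. The part $Q$ containing $y$ is not close to $Q_i$. In particular $y\ne x$, so $y\in F(x)$. By Lemma~\ref{lem:partition}(ii), $Q$ precedes $Q_i$. By Lemma~\ref{lem:partition}(iii), either $y\in N_{Q_1}$, or $Q=Q_m$ for some $m\le i-2\le\Lambda-1$. In both cases no interval of $Q$ meets the triple $\{j^*-1,j^*,j^*+1\}$. This triple contains $j'$, and so $A(u)=\{c\}$. $\Box$

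\medskip
The two claims prove the lemma.
\end{proof}

Next we treat all rows. In the following lemma, $L^+$ is chosen before the exceptional set $W$ is known.

\begin{lemma}\label{lem:product}
Let $L$ have maximum degree at most $\Delta$. There is a graph $L^+$ with $L\subseteq L^+\subseteq J\boxtimes\Z$, of maximum degree bounded in terms of $h,k,\Delta$, with the following property. For every set $W$ of at most $w$ vertices there is an assignment $A$ on all rows, safe for $L^+$, such that
\begin{enumerate}[(i)]
\item for every $\ell$, all $\ell$-components of $L^+$ have size bounded in terms of $h,k,\Delta,w$;
\item no vertex with two forbidden colors has a neighbor in $W$ in the graph $J\boxtimes\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\in\Z$, the $n$-th \emph{slab} consists of the rows $n(\Lambda+1)+j$ with $j\in[\Lambda]$. Thus there is one row between any two consecutive slabs. Apply Lemma~\ref{lem:slab} to the $n$-th slab with $a\equiv n\pmod k$, and call $a$ the \emph{type} of the slab. Let $L^+$ be the union of the resulting graphs.

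Now let $W$ be given. In each slab disjoint from $W$, use the assignment from Lemma~\ref{lem:slab}. Every other vertex will have a single forbidden color. By Lemma~\ref{lem:slab}(iii), the assignment will then be safe and satisfy (ii).

Group the slabs into \emph{blocks}, each consisting of $k(w+1)$ consecutive slabs and the rows between them. In each block, treat the unassigned rows from the lowest to the highest. For each such row, apply Lemma~\ref{lem:glue} to $L^+$ and the maximal interval of the block in which it is the only unassigned row. A block has a bounded number of rows, so in the end the $\ell$-components within each block have bounded size. Finally, for each row between two blocks, apply Lemma~\ref{lem:glue} to the interval formed by this row and these two blocks.

For every $\ell$, each block contains a slab of type $\ell$ disjoint from $W$. By Lemma~\ref{lem:slab}(ii), no $\ell$-component meets both the lowest and the highest row of a block. So every $\ell$-component lies within two consecutive blocks and the row between them, and (i) follows.
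\end{proof}

The next lemma is the form in which we use the induction of Liu and Oum. It passes from single bags to the whole graph.

\begin{lemma}\label{lem:tree}
For all positive integers $h,k,\Delta$ there exists $\beta$ with the following property. Let $L$ be a graph of maximum degree at most $\Delta$ with a tree-decomposition $(T,\X)$ of adhesion at most $h$. Then there are $W\subseteq V(L)$ and $f\colon W\to[k]$ such that
\begin{enumerate}[(i)]
\item every bag contains at most $\beta$ vertices of $W$;
\item if $\ell\in[k]$, and $M$ is a connected subgraph of $L$ with at most $m$ vertices in each bag and no edge with both ends in $f^{-1}(\ell)$, then $\abs{V(M)}\le\beta m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We process subtrees $R$ that are joined to the rest of $T$ by at most two edges, starting with $R=T$. Let $S(R)$ be the union of the adhesion sets of these edges, and let $U(R)$ be the set of vertices that appear only in bags of $R$. Then $\abs{S(R)}\le2h$ and $N(U(R))\subseteq S(R)$.

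Let $Y(R)$ be the set of vertices of $U(R)$ at distance at most $2k$ from $S(R)$ in $L[U(R)\cup S(R)]$. For such a vertex $v$ at distance $d$, put $f(v)=\lceil d/2\rceil$. We have $\abs{Y(R)}\le\eta$, where $\eta=2h(\Delta+1)^{2k}$.

For each vertex of $Y(R)$, mark a node of $R$ whose bag contains it. Mark the nodes of $R$ incident with edges leaving $R$, and mark an arbitrary node if none has been marked. Then mark the nodes of degree at least three in the smallest subtree containing the marked nodes. At most $2\eta+4$ nodes are marked. Each component $R'$ of $R$ minus its marked nodes is joined to the rest of $T$ by at most two edges, and we process it in the same way.

The sets $U(R')$ are pairwise disjoint and avoid the marked bags. So all the sets $Y(\cdot)$ are pairwise disjoint, and $f$ is well defined on their union $W$. Every node $p$ is marked in exactly one subtree $R$, and $X_p\cap W\subseteq S(R)\cup Y(R)$. This proves (i) for $\beta\ge2h+\eta$.

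For (ii), take a minimal processed subtree $R$ with $V(M)\subseteq U(R)$. Let $M_0$ be the set of vertices of $M$ in the bags marked in $R$, so that $\abs{M_0}\le(2\eta+4)m$. Every other vertex of $M$ lies in one of the sets $U(R')$, and no edge joins two of these sets. By minimality, $M$ is not contained in any of them. So each set $U(R')$ that meets $M$ contains a neighbor of $M_0$, and there are at most $\Delta\abs{M_0}$ such sets.

Let $v\in V(M)\cap U(R')$. There is a path in $M$ from $S(R')$ to $v$ within $U(R')\cup S(R')$. If $v\notin Y(R')$, then this path has an edge whose ends are at distances $2\ell-1$ and $2\ell$ from $S(R')$, contrary to the assumption. Hence $v\in Y(R')$. Therefore $\abs{V(M)}\le(1+\Delta\eta)(2\eta+4)m$.
\end{proof}

All our upper bounds are consequences of the next theorem. It gives Theorem~\ref{thm:apex} by Theorem~\ref{thm:structure} with $a=s-1$, and the upper bound in Theorem~\ref{thm:odd} by Theorem~\ref{thm:oddstructure}. Theorem~\ref{thm:row} is the case of a single product node $p$ with $Z_p=\emptyset$.

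\begin{theorem}\label{thm:main}
For all integers $s\ge2$ and $t,h\ge1$ there exists $N$ with the following property. Let $G$ be a graph with no $K_{s,t}$ subgraph and with an $h$-decomposition. Let $k=s+1$ if every node $p$ is a product node with $\abs{Z_p}\le s-2$, and let $k=2s$ otherwise. Then $G$ has a $k$-coloring with clustering $N$.
\end{theorem}

\begin{proof}
For a bipartite node $p$, let $Z'_p$ be the set of vertices of $X_p-Z_p$ with at least $s$ neighbors in $Z_p$. Then $\abs{Z'_p}\le t\binom hs$. For a product node let $Z'_p=\emptyset$. Put
\[
B_p=S_p\cup Z_p\cup Z'_p,\qquad V_p=X_p-B_p .
\]
The sets $B_p$ have bounded size. If $p$ is a bipartite node, then we call the vertices of $V_p$ \emph{rigid}. Let $G_0$ be obtained from $G$ by deleting the edges of $G[V_p]$ for every bipartite node $p$.

For a product node $p$, regard the torso minus $Z_p$ as a subgraph of $J_p\boxtimes\Z$, where $J_p$ has tree-width at most $h$. By adding edges to $J_p$, we may order its vertices so that the smaller neighbors of each vertex form a clique of size at most $h$.

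The \emph{home} of a vertex is the node nearest to the root whose bag contains it. We order $V(G)$ first by homes, with ancestors before descendants. Among the vertices with home $p$, those of $Z_p$ come first, then those of $Z'_p$, and then those of $V_p$. At a product node, $V_p$ is ordered by columns. Remaining ties are broken arbitrarily. Note that if $v$ has home $p$, then all earlier neighbors of $v$ lie in $X_p$.

For each vertex $v$, select the edges of $G_0$ from $v$ to its first $s-1$ earlier neighbors in $G_0$, or to all of them if there are fewer. Let $L$ be the spanning subgraph of $G_0$ formed by the edges that are not selected.

\claim{1} The graph $L$ has bounded maximum degree, and no edge of $L$ joins two rigid vertices.

\proofofclaim{1}
Let $u$ have home $p$. Define a set $R(u)$ as follows. It contains $B_p$. If $p$ is a product node and $u=(x,j)\in V_p$, then it also contains all $(y,j')\in V_p$ such that $\abs{j-j'}\le2$ and $y$ is $x$ or a smaller neighbor of $x$. The set $R(u)$ has bounded size and contains all earlier neighbors of $u$ in $G_0$.

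Let $v$ be a later neighbor of $u$ in $L$. Then $v$ has $s-1$ neighbors in $G_0$ that precede $u$. We show that each such neighbor $u'$ lies in $R(u)$. Both $u$ and $u'$ lie in the bag of the home of $v$. Since $u'$ precedes $u$, it follows that $u'\in X_p$. We may assume that $u'\in V_p$, and then $u\in V_p$ as well.

If the home of $v$ is not $p$, then $u$ and $u'$ lie in the bag of one child of $p$. So $p$ is a product node and $uu'$ is an edge of its torso, whence $u'\in R(u)$. If the home of $v$ is $p$, then $v\in V_p$, and $p$ is a product node because $uv\in E(G_0)$. The columns of $u$ and $u'$ then lie in the clique formed by the column of $v$ and its smaller neighbors, and their rows differ by at most two. Again $u'\in R(u)$.

Thus $v$ is a common neighbor of $u$ and $s-1$ other vertices of $R(u)$. Since $G$ has no $K_{s,t}$ subgraph, there are at most $t\binom{\abs{R(u)}}{s-1}$ such vertices $v$. This bounds the degree of $u$.

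Now let $uv\in E(G_0)$ join two rigid vertices, where $v$ is the later one and has home $q$. The home of $u$ is not $q$, so $u\in S_q\subseteq Z_q$. As $v\notin Z'_q$, it has at most $s-1$ neighbors in $Z_q$, and these precede all its other neighbors. So $uv$ is selected. $\Box$

\medskip
For each product node $p$, define a graph $L_p$ by starting with $L[V_p]$. For each child $q$ of $p$, join every two vertices of $V_p$ that both have a neighbor in $L$ whose home is $q$ or a descendant of $q$. These vertices lie in $S_q$. Hence $L_p$ is a subgraph of the torso minus $Z_p$, and it has bounded maximum degree. Regard it as a spanning subgraph of $J_p\boxtimes\Z$, and let $L_p^+$ be given by Lemma~\ref{lem:product}.

Let $L^*$ be obtained from $L$ by adding, for each product node $p$, the edges of $G[V_p]$ that belong to $L_p^+$. The sets $V_p$ are pairwise disjoint, so $L^*$ has bounded maximum degree. No edge of $L^*$ joins two rigid vertices.

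Apply Lemma~\ref{lem:tree} to $L^*$ and the given tree-decomposition, obtaining $W$ and $f$. For each product node $p$, let $A_p$ be the assignment that Lemma~\ref{lem:product} provides for the bounded set $(S_p\cup(W\cap X_p))-Z_p$.

The \emph{guards} of $v$ are its earlier neighbors $u$ in $G_0$ with $uv\notin E(L^*)$. There are at most $s-1$ of them. We color the vertices in order. For a product node $p$, the set $Z_p$ is colored before $V_p$, and we then fix a permutation $\pi_p$ of $[k]$. If $k=s+1$, then we choose it so that $\pi_p(1),\pi_p(2),\pi_p(3)$ do not appear on $Z_p$, which is possible as $\abs{Z_p}\le s-2$. Otherwise $\pi_p$ is arbitrary.

Each vertex $v$ receives a color that appears on none of its guards, subject to the following rules.
\begin{enumerate}[(a)]
\item If $v$ is rigid with home $p$, then its color lies in $\{1,\dots,s\}$ or in $\{s+1,\dots,2s\}$, according to its side in a fixed bipartition of $G[V_p]$.
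\item If $v\in W$ is not rigid, then its color is not $f(v)$.
\item If $v\in V_p-W$ for a product node $p$, then its color is not in $\pi_p(A_p(v))$.
\end{enumerate}

\claim{2} A color is always available.

\proofofclaim{2}
At most one rule applies to $v$. It leaves at least $s$ colors, and hence one not used on the guards, unless $k=s+1$, rule (c) applies, and $\abs{A_p(v)}=2$. Here we use that $2s\ge s+2$.

In the remaining case, let $c\in\{1,2,3\}-A_p(v)$ be given by the safety of $A_p$. We show that no guard $u$ of $v$ has color $\pi_p(c)$. If $u\in Z_p$, then this follows from the choice of $\pi_p$. Otherwise $u$ is a neighbor of $v$ in $J_p\boxtimes\Z$. By Lemma~\ref{lem:product}(ii), $u\notin S_p\cup W$, so $u\in V_p-W$. Since $u$ is a guard, its column is at most that of $v$, and $uv\notin E(L_p^+)$. Therefore $c\in A_p(u)$, and $u$ avoided $\pi_p(c)$ by rule (c). $\Box$

\medskip
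Let $M$ be a component of the subgraph of $G$ induced by the vertices of color $\ell$. The edges of $G$ outside $G_0$ are properly colored by rule (a), and every vertex differs in color from its guards. So $M$ is a subgraph of $L^*$.

\claim{3} The graph $M$ has a bounded number of vertices in each bag.

\proofofclaim{3}
Fix a node $p$, and delete from $M$ the vertices of the bounded set $B_p\cup(W\cap X_p)$. As $L^*$ has bounded maximum degree, a bounded number of components remain. It suffices to bound $\abs{V(M')\cap V_p}$ for each such component $M'$.

Consider a path in $M'$ between two vertices $u,v\in V_p$ with no inner vertex in $V_p$. It avoids $S_p$. So either it is a single edge, or there is a child $q$ of $p$ such that all its inner vertices have their homes in the subtree rooted at $q$. In the second case $u,v\in X_q$, and the first and last edges of the path belong to $L$, since their ends have different homes.

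If $p$ is a bipartite node, then neither case can occur, so $M'$ has at most one vertex in $V_p$. If $p$ is a product node, then $uv\in E(L_p^+)$ in both cases. By rule (c), $V(M')\cap V_p$ then lies in a single $\pi_p^{-1}(\ell)$-component of $L_p^+$, which has bounded size by Lemma~\ref{lem:product}(i). $\Box$

\medskip
By rule (b), every vertex of $M$ in $f^{-1}(\ell)$ is rigid. Hence no edge of $M$ has both ends in $f^{-1}(\ell)$. By Claim~3 and Lemma~\ref{lem:tree}(ii), $M$ has bounded size.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

It remains to give the lower bounds. We use the following observation to exclude complete bipartite subgraphs.

\begin{lemma}\label{lem:free}
Suppose that the vertices of $G$ can be ordered so that, after deleting the edges of a subgraph of maximum degree at most $d$, every vertex has at most $s-1$ earlier neighbors. Then $G$ has no $K_{s,t}$ subgraph for $t=s(d+s)$.
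\end{lemma}

\begin{proof}
Let $S$ be a set of $s$ vertices. Every common neighbor of $S$ is joined to some $u\in S$ by a deleted edge, or is one of the at most $s-1$ remaining earlier neighbors of some $u\in S$. So there are at most $s(d+s-1)$ common neighbors.
\end{proof}

First we recall the standard examples; see~\cite{ekkos,lw2,demw}. Fix $N$. Let $G_1$ be a path on $N+1$ vertices, and let $G_{i+1}$ consist of $N$ disjoint copies of $G_i$ and one vertex adjacent to all their vertices. In a coloring with clustering $N$, some copy avoids the color of the added vertex. By induction, $G_s$ then contains a clique of size $s+1$ whose vertices have distinct colors. The graph $G_s$ has tree-width $s$, and Lemma~\ref{lem:free} applies with $d=2$. So $s+1$ colors are needed in Theorems~\ref{thm:apex} and~\ref{thm:row}.

The Hex lemma~\cite{gale} says that every $2$-coloring of the $n\times n$ triangular grid has a monochromatic path on at least $n$ vertices. So if we start instead from the $(N+1)\times(N+1)$ triangular grid, then the resulting graph needs $s+2$ colors. It has no $K_{s+4}$ minor, and Lemma~\ref{lem:free} applies with $d=6$. Hence ``$(s-1)$-apex'' cannot be replaced by ``$s$-apex'' in Theorem~\ref{thm:apex}. For $s=2$ this graph is apex, and so are all its minors. This gives the following.

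\begin{corollary}
A graph $H$ is apex if and only if for every $t$ there exists $N$ such that every graph with no $H$ minor and no $K_{2,t}$ subgraph has a $3$-coloring with clustering $N$.
\end{corollary}

For layered tree-width we cannot let a vertex dominate a large grid. Instead, each row of the grid is dominated by its own vertices, and we arrange that these carry the same colors in every row. The tree-like branching over all choices resembles the construction by which Bose, Dujmovi\'c, Javarsineh, Morin and Wood~\cite{bose} separated layered tree-width from row tree-width.

\begin{proof}[Proof of Theorem~\ref{thm:layered}]
Let $n=N+1$. Take one copy of $G_s$ at level $1$. For $1\le j<n$ and each $(s+1)$-clique $Q$ in a copy at level $j$, take a new copy of $G_s$ at level $j+1$, called the \emph{successor} of $Q$. There are no edges between the copies. A \emph{chain} is a sequence $Q_1,\dots,Q_n$ of $(s+1)$-cliques such that $Q_1$ is at level $1$ and each $Q_{j+1}$ lies in the successor of $Q_j$.

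For each chain and each choice of sets $R_j\subseteq Q_j$ of size $s-1$ for $j\in[n]$, add $snN$ disjoint copies of the $n\times n$ triangular grid. In each of them, join all vertices of the $j$-th row to all vertices of $R_j$. Call the resulting graph $G$. By Lemma~\ref{lem:free} with $d=6$, it has no $K_{s,t}$ subgraph for $t=s(s+6)$.

Let the $j$-th layer consist of the copies at level $j$ and the $j$-th rows of all grids. For each copy of $G_s$, take a tree-decomposition of width $s$, and add to every bag the cliques at lower levels that lead to this copy. Attach the decomposition of the successor of $Q$ to a bag containing $Q$ in the decomposition of the copy of $Q$. For each grid, take the path-decomposition whose bags are the pairs of consecutive columns. Add all cliques of its chain to every bag, and attach it to a bag containing $Q_n$ in the decomposition of the copy of $Q_n$. This is a tree-decomposition of $G$ in which every bag has at most $s+3$ vertices in each layer.

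Suppose that $G$ has an $(s+1)$-coloring with clustering $N$. Level by level, choose a chain in which every $Q_j$ receives all $s+1$ colors. Let $R_j$ consist of the vertices of $Q_j$ whose color is not $1$ or $2$. The sets $R_j$ contain fewer than $sn$ vertices in total, and each of these has fewer than $N$ neighbors of its own color. So one of the grids added for this choice has no monochromatic edge to any $R_j$. This grid uses only the colors $1$ and $2$. By the Hex lemma it has a monochromatic path on more than $N$ vertices, a contradiction.
\end{proof}

The last construction completes the proof of Theorem~\ref{thm:odd}.

\begin{theorem}
For every $s\ge2$ there exists $t$ such that for every $N$, some graph with no odd $K_{2s+2}$ minor and no $K_{s,t}$ subgraph has no $(2s-1)$-coloring with clustering $N$.
\end{theorem}

\begin{proof}
Let $\varepsilon=1/(s4^{s+1})$. Choose $d$ with $d\varepsilon^2-2\sqrt d\ge2$ such that $d-1$ is a prime congruent to $1$ modulo $4$. By Lubotzky, Phillips and Sarnak~\cite{lps}, there is a connected $d$-regular bipartite graph $E$ of girth greater than $N$, with sides of size $n\ge4^s$, whose eigenvalues other than $\pm d$ have absolute value at most $2\sqrt d$. By the expander mixing lemma, any two sets of at least $\varepsilon n$ vertices on opposite sides span at least $(d\varepsilon^2-2\sqrt d)n\ge2n$ edges. So they span a cycle, and this cycle has more than $N$ vertices.

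For a set $R$ of at most $2s-1$ vertices, the \emph{gadget on $R$} consists of $2sN$ new copies of $E$. Each side of each copy is split as evenly as possible into classes, one for each $I\subseteq R$ with $\abs I\le s-1$. All vertices in the class of $I$ are joined to all vertices of $I$. Every class has at least $n/(2\cdot4^s)=2s\varepsilon n$ vertices.

Start with the gadget on the empty set. For each vertex $v$ of a gadget on a set $R$ with $\abs R<2s-1$, add a gadget on $R\cup\{v\}$. Call the resulting graph $G$. By Lemma~\ref{lem:free}, it has no $K_{s,t}$ subgraph for $t=s(d+s)$.

Consider a coloring of $G$ with clustering $N$, and a gadget on a set $R$ whose vertices have distinct colors. We claim that the gadget uses a color that does not appear on $R$. Suppose not, and take a copy of $E$ in the gadget with no monochromatic edge to $R$. Call a color \emph{frequent} on a side of this copy if it appears there at least $\varepsilon n$ times. Suppose that a side has at most $s-1$ frequent colors, and let $I$ be the set of vertices of $R$ with these colors. Then the class of $I$ uses no frequent color, so it has fewer than $2s\varepsilon n$ vertices, a contradiction. Hence each side has at least $s$ frequent colors. As $\abs R\le2s-1$, some color is frequent on both sides. This gives a monochromatic cycle on more than $N$ vertices, and the claim follows. Applying the claim repeatedly, starting from $R=\emptyset$, we find $2s$ distinct colors.

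Finally, $G$ has a tree-decomposition whose bags are the sets $R\cup V(E')$, where $E'$ is a copy of $E$ in the gadget on $R$. Suppose that $G$ has an odd $K_{2s+2}$ minor. Its trees are pairwise adjacent, so some bag $R\cup V(E')$ meets all of them. Three of the trees avoid $R$. Every component of $G-R-V(E')$ has at most one neighbor in $E'$. So these three trees meet $E'$ in subtrees, and all edges between them lie in $E'$. Then $E'$ has an odd $K_3$ minor, and hence an odd cycle. This is impossible, as $E'$ is bipartite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adov} N.~Alon, G.~Ding, B.~Oporowski and D.~Vertigan, Partitioning into graphs with only small components, \emph{J. Combin. Theory Ser. B} 87 (2003), 231--243.

\bibitem{bonamy} M.~Bonamy, N.~Bousquet, L.~Esperet, C.~Groenland, C.-H.~Liu, F.~Pirot and A.~Scott, Asymptotic dimension of minor-closed families and Assouad--Nagata dimension of surfaces, \emph{J. Eur. Math. Soc.} 26 (2024).

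\bibitem{bose} P.~Bose, V.~Dujmovi\'c, M.~Javarsineh, P.~Morin and D.~R.~Wood, Separating layered treewidth and row treewidth, \emph{Discrete Math. Theor. Comput. Sci.} 24 (2022).

\bibitem{dhk} E.~D.~Demaine, M.~Hajiaghayi and K.~Kawarabayashi, Decomposition, approximation, and coloring of odd-minor-free graphs, \emph{Proc. SODA 2010}, 329--344.

\bibitem{do} G.~Ding and B.~Oporowski, Some results on tree decomposition of graphs, \emph{J. Graph Theory} 20 (1995), 481--499.

\bibitem{demw} V.~Dujmovi\'c, L.~Esperet, P.~Morin and D.~R.~Wood, Proof of the Clustered Hadwiger Conjecture, \emph{Proc. FOCS 2023}, 1921--1930; arXiv:2306.06224.

\bibitem{djmmuw} V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt and D.~R.~Wood, Planar graphs have bounded queue-number, \emph{J. ACM} 67 (2020), Article 22.

\bibitem{d} Z.~Dvo\v r\'ak, Clustered coloring of $(\text{path}+2K_1)$-free graphs on surfaces, arXiv:2306.09834.

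\bibitem{dt} Z.~Dvo\v r\'ak and R.~Thomas, List-coloring apex-minor-free graphs, arXiv:1401.1399.

\bibitem{ekkos} K.~Edwards, D.~Y.~Kang, J.~Kim, S.~Oum and P.~Seymour, A relative of Hadwiger's conjecture, \emph{SIAM J. Discrete Math.} 29 (2015), 2385--2388.

\bibitem{ej} L.~Esperet and G.~Joret, Colouring planar graphs with three colours and no large monochromatic components, \emph{Combin. Probab. Comput.} 23 (2014), 551--570.

\bibitem{gale} D.~Gale, The game of Hex and the Brouwer fixed-point theorem, \emph{Amer. Math. Monthly} 86 (1979), 818--827.

\bibitem{lo} C.-H.~Liu and S.~Oum, Partitioning $H$-minor free graphs into three subgraphs with no large components, \emph{J. Combin. Theory Ser. B} 128 (2018), 114--133.

\bibitem{lw1} C.-H.~Liu and D.~R.~Wood, Clustered graph coloring and layered treewidth, arXiv:1905.08969.

\bibitem{lw2} C.-H.~Liu and D.~R.~Wood, Clustered coloring of graphs excluding a subgraph and a minor, arXiv:1905.09495.

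\bibitem{lwq} C.-H.~Liu and D.~R.~Wood, Quasi-tree-partitions of graphs with an excluded subgraph, preprint.

\bibitem{lps} A.~Lubotzky, R.~Phillips and P.~Sarnak, Ramanujan graphs, \emph{Combinatorica} 8 (1988), 261--277.

\bibitem{oow} P.~Ossona de Mendez, S.~Oum and D.~R.~Wood, Defective colouring of graphs excluding a subgraph or minor, \emph{Combinatorica} 39 (2019), 377--410.

\bibitem{tazari} S.~Tazari, Faster approximation schemes and parameterized algorithms on (odd-)$H$-minor-free graphs, \emph{Theoret. Comput. Sci.} 417 (2012), 95--107.

\end{thebibliography}

\end{document}
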